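\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Convolution on quantum tori as a Schur product]
{Convolution on quantum tori as a Schur product: an elementary proof of the sharp Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp Young inequality of Sukochev, Tastankul, Tulenov and Zanin for convolution on quantum tori, for all exponents and all deformation parameters. In the Fourier basis, this convolution is the entrywise product of matrices. The Cauchy--Schwarz inequality therefore reduces the problem to positive operators, for which the scalar arithmetic--geometric mean inequality suffices. No comultiplication, anti-isomorphism or interpolation theorem is used. We also include short proofs of the embeddings $W_p^k(\T_\theta^d)\hookrightarrow B_{\infty,\infty}^{k-d/p}(\T_\theta^d)$ and $W_1^d(\T_\theta^d)\hookrightarrow L_\infty(\T_\theta^d)$, which are due to the same authors.
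\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum tori have served as a testing ground for noncommutative analysis since the work of Connes \cite{Connes} and Rieffel \cite{Rieffel}. The torus $\T_\theta^d$ attached to a real skew-symmetric $d\times d$ matrix $\theta$ has as its coordinates $d$ unitaries with $U_jU_k=e^{2\pi i\theta_{jk}}U_kU_j$. Its Fourier analysis was developed by Chen, Xu and Yin \cite{ChenXuYin}, and its function spaces by Xiong, Xu and Yin \cite{XiongXuYin}.

Recently, Sukochev, Tastankul, Tulenov and Zanin \cite{PartI} defined the convolution of $x\in L_1(\T_{\theta_1}^d)$ and $y\in L_1(\T_{\theta_2}^d)$. It is the element of $L_1(\T_{\theta_1+\theta_2}^d)$ with Fourier coefficients
\begin{equation}\label{eq:intro-Fourier}
\widehat{x\star_{\theta_1,\theta_2}y}(n)=\widehat x(n)\widehat y(n),
\ \ n\in\Z^d.
\end{equation}
They extended the classical inequality of Young \cite{Young} to this operation, with the optimal constant one \cite[Theorem~4.1]{PartI}:
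\begin{equation}\label{eq:intro-Young}
\|x\star_{\theta_1,\theta_2}y\|_r\leq\|x\|_p\|y\|_q,
\ \ 1+\frac1r=\frac1p+\frac1q,\ \ 1\leq p,q,r\leq\infty.
\end{equation}
As an application they answered the two questions of \cite[Remark~6.8]{XiongXuYin} by proving, for integers $k\geq1$ and for $1\leq p\leq\infty$, that
\begin{equation}\label{eq:intro-Sobolev}
W_p^k(\T_\theta^d)\hookrightarrow B_{\infty,\infty}^{k-\frac dp}(\T_\theta^d),
\qquad
W_1^d(\T_\theta^d)\hookrightarrow L_\infty(\T_\theta^d);
\end{equation}
see \cite[Theorems~6.5, 6.7 and~6.9]{PartI}.

The proof of \eqref{eq:intro-Young} in \cite{PartI} has three stages. First, a normal comultiplication is constructed, and its preadjoint gives the convolution together with the case $p=q=1$. Second, a normal anti-isomorphism between the tori with parameters $\theta$ and $-\theta$ is constructed and extended to $L_1$; duality then gives the two mixed $L_1$--$L_\infty$ cases. Third, the other exponents are reached by multilinear complex interpolation of noncommutative $L_p$-spaces. Huang, Liu and Wu \cite[Section~3]{HuangLiuWu} use the same scheme for Frobenius von Neumann algebras. Interpolation between endpoint bounds is also the method used for quantum groups \cite{LiuWangWu} and for phase-space convolutions \cite{Werner,Lafleche}. The O'Neil inequality of \cite{PartII} takes the endpoint bounds of \cite{PartI} as its input.

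Our aim is to prove \eqref{eq:intro-Young}, including the existence of the convolution, without any of these three stages. The starting point is that, for bounded $x$ and $y$, the matrix of $x\star_{\theta_1,\theta_2}y$ in the Fourier basis is the Schur (entrywise) product of the matrices of $x$ and $y$. It follows that the form
\begin{equation*}
\Lambda(x,y,z)=\sum_{n\in\Z^d}\widehat x(n)\widehat y(n)\widehat z(-n)
\end{equation*}
is nonnegative on positive operators and satisfies
\begin{equation*}
|\Lambda(x,y,z)|^2\leq\Lambda(|x|,|y|,|z^*|)\,\Lambda(|x^*|,|y^*|,|z|).
\end{equation*}
Only positive $x,y,z$ remain to be considered. On their spectral projections, $\Lambda$ is an ordinary probability distribution with pairwise independent coordinates, and a scalar inequality finishes the proof. From operator theory we need only the polar decomposition, the spectral theorem and the basic properties of the $L_p$ norms.

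The ingredients are classical. Positivity of the entrywise product is due to Schur \cite{Schur}, and its description as a compression of the tensor product is standard \cite[Chapter~3]{Paulsen}. Christensen \cite{Christensen} gave such a representation for the coefficientwise product in a crossed product algebra. Cauchy--Schwarz inequalities for entrywise products appear in \cite{HornMathias}, and Lafleche \cite[Section~4.1]{Lafleche} combines Cauchy--Schwarz with the singular value decomposition in endpoint convolution estimates. The scalar step is the three-factor splitting from the textbook proof of Young's inequality \cite[Section~4.2]{LiebLoss}. What we add is the observation that these tools apply to the convolution \eqref{eq:intro-Fourier} and give the whole range \eqref{eq:intro-Young} directly.

We prove \eqref{eq:intro-Sobolev} as well. For the critical embedding we invert $(1+\partial_1)\cdots(1+\partial_d)$ by one bounded kernel. This variant of the sawtooth argument in \cite{PartI} needs neither the decomposition into subtori nor the Besov embedding. For the Besov embedding we claim no new idea: we keep the reconstruction from pure derivatives and the kernel estimate of \cite[Lemma~6.6 and Theorem~6.7]{PartI}, and shorten the proof by working on a single dyadic block.

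Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:convolution} identifies convolution with a Schur product, Section~\ref{sec:young} derives \eqref{eq:intro-Young}, and Section~\ref{sec:sobolev} is devoted to \eqref{eq:intro-Sobolev}. No result of \cite{PartI} is used in the proofs.

\section{Preliminaries}\label{sec:preliminaries}

Our normalizations are those of \cite{PartI}. We fix $d\geq1$. The letters $\theta,\theta_1,\theta_2$ stand for arbitrary real skew-symmetric $d\times d$ matrices, and $\theta_3=\theta_1+\theta_2$.

\subsection{Quantum tori and their $L_p$-spaces}

The von Neumann algebra $L_\infty(\T_\theta^d)$ carries a faithful normal tracial state $\tau_\theta$. It is generated by unitaries $e_n^\theta$, $n\in\Z^d$, such that
\begin{equation}\label{eq:Weyl}
e_n^\theta e_m^\theta=e^{\pi i\,n\cdot\theta m}e_{n+m}^\theta,
\ \ (e_n^\theta)^*=e_{-n}^\theta,
\ \ \tau_\theta(e_n^\theta)=\delta_{n,0}.
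\end{equation}
For $\theta=0$ these are the characters $e^{in\cdot t}$ of $\T^d=\R^d/(2\pi\Z)^d$, and the trace is integration against normalized Haar measure.

For $1\leq p<\infty$, the space $L_p(\T_\theta^d)$ is the completion of $L_\infty(\T_\theta^d)$ in the norm $\|x\|_p=\tau_\theta(|x|^p)^{1/p}$. It is contained in $L_1(\T_\theta^d)$. We write $p'$ for the conjugate exponent. For bounded $x$ and $1\leq p\leq\infty$,
\begin{equation}\label{eq:duality}
\|x^*\|_p=\|x\|_p
=\sup\bigl\{|\tau_\theta(xz)|:z\in L_\infty(\T_\theta^d),\ \|z\|_{p'}\leq1\bigr\};
\end{equation}
see \cite{PisierXu}. An element $x\in L_1(\T_\theta^d)$ is determined by its Fourier coefficients $\widehat x(n)=\tau_\theta(xe_{-n}^\theta)$, and $|\widehat x(n)|\leq\|x\|_1\leq\|x\|_p$. The $e_n^\theta$ form an orthonormal basis of $L_2(\T_\theta^d)$ for the inner product $\langle\xi,\eta\rangle=\tau_\theta(\xi\eta^*)$; see \cite{ChenXuYin}. We let $L_\infty(\T_\theta^d)$ act on this Hilbert space by left multiplication.

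\subsection{Sobolev and Besov norms}

A distribution on $\T_\theta^d$ is a formal Fourier series whose coefficients grow at most polynomially. The derivation $\partial_\ell$ multiplies the $n$-th coefficient by $in_\ell$. The space $W_p^k(\T_\theta^d)$ consists of those $x$ with $\partial^\alpha x\in L_p(\T_\theta^d)$ for all $|\alpha|\leq k$, and $\|x\|_{W_p^k}=\sum_{|\alpha|\leq k}\|\partial^\alpha x\|_p$.

Let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$, where $\chi$ is a fixed smooth function on $\R^d$ which equals one for $|\xi|\leq1$ and has support in $\{|\xi|<\frac32\}$. Thus $\varphi$ vanishes unless $\frac12<|\xi|<\frac32$. The dyadic blocks of a distribution $x$ are the finite sums
\begin{equation*}
\widetilde\varphi_j\ast x=\sum_{n\in\Z^d}\varphi(2^{-j}n)\widehat x(n)e_n^\theta,
\ \ j\geq0.
\end{equation*}
For $s\in\R$, the space $B_{\infty,\infty}^s(\T_\theta^d)$ is defined by finiteness of
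\begin{equation}\label{eq:Besov-norm}
\|x\|_{B_{\infty,\infty}^s}
=\max\Bigl\{|\widehat x(0)|,\ \sup_{j\geq0}2^{js}\|\widetilde\varphi_j\ast x\|_\infty\Bigr\}.
\end{equation}

\section{Convolution and Schur products}\label{sec:convolution}

In this section $x\in L_\infty(\T_{\theta_1}^d)$, $y\in L_\infty(\T_{\theta_2}^d)$ and $z\in L_\infty(\T_{\theta_3}^d)$. Since $\sum_n|\widehat x(n)\widehat y(n)|\leq\|x\|_2\|y\|_2$, the series
\begin{equation}\label{eq:definition}
x\star y=x\star_{\theta_1,\theta_2}y:=\sum_{n\in\Z^d}\widehat x(n)\widehat y(n)e_n^{\theta_3}
\end{equation}
converges absolutely in $L_\infty(\T_{\theta_3}^d)$, and the trilinear form
\begin{equation}\label{eq:Lambda}
\Lambda(x,y,z):=\tau_{\theta_3}\bigl((x\star y)z\bigr)
=\sum_{n\in\Z^d}\widehat x(n)\widehat y(n)\widehat z(-n)
\end{equation}
is continuous for the operator norms.

\begin{lem}[Schur product formula]\label{lem:Schur}
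Let $V:L_2(\T_{\theta_3}^d)\to L_2(\T_{\theta_1}^d)\otimes L_2(\T_{\theta_2}^d)$ be the Hilbert space isometry with $Ve_n^{\theta_3}=e_n^{\theta_1}\otimes e_n^{\theta_2}$. Then, as operators on $L_2(\T_{\theta_3}^d)$,
\begin{equation*}
x\star y=V^*(x\otimes y)V.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:Weyl}, any $a\in L_\infty(\T_\theta^d)$ has matrix entries
\begin{equation*}
\langle ae_n^\theta,e_m^\theta\rangle
=\tau_\theta(ae_n^\theta e_{-m}^\theta)
=e^{-\pi i\,n\cdot\theta m}\,\widehat a(m-n).
\end{equation*}
Since $\theta_3=\theta_1+\theta_2$, it follows that, for all $n,m\in\Z^d$,
\begin{equation*}
\langle(x\star y)e_n^{\theta_3},e_m^{\theta_3}\rangle
=\langle xe_n^{\theta_1},e_m^{\theta_1}\rangle\langle ye_n^{\theta_2},e_m^{\theta_2}\rangle
=\langle(x\otimes y)Ve_n^{\theta_3},Ve_m^{\theta_3}\rangle.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:Lambda}
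The form $\Lambda$ has the following properties.
\begin{enumerate}
\item[\rm(i)] If one of $x,y,z$ equals $\1$, then $\Lambda(x,y,z)=\tau_{\theta_1}(x)\tau_{\theta_2}(y)\tau_{\theta_3}(z)$.
\item[\rm(ii)] If $x,y,z\geq0$, then $\Lambda(x,y,z)\geq0$.
\item[\rm(iii)] $|\Lambda(x,y,z)|^2\leq\Lambda(|x|,|y|,|z^*|)\,\Lambda(|x^*|,|y^*|,|z|)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), only the term $n=0$ survives in \eqref{eq:Lambda}.

Given bounded $x_j,y_j,z_j$ on the respective tori, $j=1,2$, put $\xi_j=(x_j\otimes y_j)Vz_j$. Lemma~\ref{lem:Schur} gives
\begin{equation*}
\Lambda(x_2^*x_1,y_2^*y_1,z_1z_2^*)
=\bigl\langle\bigl((x_2^*x_1)\star(y_2^*y_1)\bigr)z_1,z_2\bigr\rangle
=\langle\xi_1,\xi_2\rangle.
\end{equation*}
In particular $\Lambda(x_j^*x_j,y_j^*y_j,z_jz_j^*)=\|\xi_j\|^2$, which proves (ii). Now take polar decompositions $x=u|x|$, $y=v|y|$, $z=w|z|$ and choose
\begin{align*}
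x_1&=|x|^{\frac12},& y_1&=|y|^{\frac12},& z_1&=w|z|^{\frac12},\\
x_2&=|x|^{\frac12}u^*,& y_2&=|y|^{\frac12}v^*,& z_2&=|z|^{\frac12}.
\end{align*}
Since $u|x|u^*=|x^*|$, and likewise for $y$ and $z$, assertion (iii) is the inequality $|\langle\xi_1,\xi_2\rangle|^2\leq\|\xi_1\|^2\|\xi_2\|^2$.
\end{proof}

\section{The sharp Young inequality}\label{sec:young}

\begin{proposition}\label{prop:trilinear}
Let $1\leq p,q,s\leq\infty$ and $\frac1p+\frac1q+\frac1s=2$. For all bounded $x,y,z$,
\begin{equation}\label{eq:trilinear}
|\Lambda(x,y,z)|\leq\|x\|_p\|y\|_q\|z\|_s.
\end{equation}
\end{proposition}

\begin{proof}
The operators $x$, $|x|$ and $|x^*|$ have the same $L_p$ norm, and similarly for $y$ and $z$. By Lemma~\ref{lem:Lambda}(iii) we may therefore assume that $x,y,z\geq0$.

If one exponent is infinite, the other two equal $1$. For $s=\infty$, parts (ii) and (i) of the lemma give
\begin{equation*}
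0\leq\Lambda(x,y,z)\leq\|z\|_\infty\Lambda(x,y,\1)=\|x\|_1\|y\|_1\|z\|_\infty.
\end{equation*}
The same argument in the first or second variable handles $p=\infty$ or $q=\infty$.

Let all three exponents be finite. The weights $\frac1{p'},\frac1{q'},\frac1{s'}$ are nonnegative and sum to $1$. Hence, for $a,b,c\geq0$ and with $0^0=1$, the arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:AMGM}
abc=(b^qc^s)^{\frac1{p'}}(a^pc^s)^{\frac1{q'}}(a^pb^q)^{\frac1{s'}}
\leq\frac{b^qc^s}{p'}+\frac{a^pc^s}{q'}+\frac{a^pb^q}{s'}.
\end{equation}
Both sides of \eqref{eq:trilinear} are continuous for the operator norms, so by the spectral theorem we may assume that $x,y,z$ have finite spectra. By homogeneity we may also assume that $\|x\|_p=\|y\|_q=\|z\|_s=1$. Write
\begin{equation*}
x=\sum_ia_iP_i,\ \ y=\sum_jb_jQ_j,\ \ z=\sum_kc_kR_k,
\end{equation*}
where $a_i,b_j,c_k\geq0$ and each of the three families of spectral projections sums to $\1$. Apply \eqref{eq:AMGM} to $(a_i,b_j,c_k)$, multiply by the nonnegative number $\Lambda(P_i,Q_j,R_k)$, and sum over $i,j,k$. The result is
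\begin{equation*}
\Lambda(x,y,z)\leq
\frac{\Lambda(\1,y^q,z^s)}{p'}+\frac{\Lambda(x^p,\1,z^s)}{q'}+\frac{\Lambda(x^p,y^q,\1)}{s'}.
\end{equation*}
Each numerator equals $1$ by Lemma~\ref{lem:Lambda}(i), so $\Lambda(x,y,z)\leq1$.
\end{proof}

\begin{thm}[Sharp Young inequality]\label{thm:Young}
Suppose that $1\leq p,q,r\leq\infty$ and $1+\frac1r=\frac1p+\frac1q$. Given $x\in L_p(\T_{\theta_1}^d)$ and $y\in L_q(\T_{\theta_2}^d)$, there is a unique element $x\star_{\theta_1,\theta_2}y$ of $L_r(\T_{\theta_1+\theta_2}^d)$ with Fourier coefficients $\widehat x(n)\widehat y(n)$, and
\begin{equation}\label{eq:Young}
\|x\star_{\theta_1,\theta_2}y\|_r\leq\|x\|_p\|y\|_q.
\end{equation}
The constant $1$ cannot be lowered.
\end{thm}

\begin{proof}
For bounded $x$ and $y$, the estimate follows from \eqref{eq:duality} and Proposition~\ref{prop:trilinear} with $s=r'$. Bounded elements are dense in $L_p$ and in $L_q$, trivially so when the exponent is infinite. Hence \eqref{eq:definition} extends to a bilinear map $L_p\times L_q\to L_r$ satisfying \eqref{eq:Young}. Fourier coefficients are continuous on these spaces, so \eqref{eq:intro-Fourier} persists. They determine the element, which is therefore unique and independent of the exponents. Equality holds in \eqref{eq:Young} for $x=\1$ and $y=\1$.
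\end{proof}

\begin{remark}
In \cite[Definition~3.4]{PartI}, the convolution is the image of $x\otimes y$ under the preadjoint of a map sending $e_n^{\theta_3}$ to $e_n^{\theta_1}\otimes e_n^{\theta_2}$. Its pairing with $e_{-n}^{\theta_3}$ is thus $\widehat x(n)\widehat y(n)$, so it is the element constructed above. Consequently, Theorem~\ref{thm:Young} is the full statement of \cite[Theorem~4.1]{PartI}, with the mixed endpoint bounds included.
\end{remark}

\section{Application to endpoint Sobolev embeddings}\label{sec:sobolev}

We use Theorem~\ref{thm:Young} with $\theta_1=0$ and $r=\infty$:
\begin{equation}\label{eq:semi}
\|f\star_{0,\theta}y\|_\infty\leq\|f\|_{L_{p'}(\T^d)}\|y\|_{L_p(\T_\theta^d)},
\ \ 1\leq p\leq\infty.
\end{equation}
The following scalar estimate is standard.

\begin{lem}\label{lem:kernel}
For $\psi\in C_c^\infty(\R^d)$ and $j\geq0$, put $K_j^\psi(t)=\sum_{n\in\Z^d}\psi(2^{-j}n)e^{in\cdot t}$. Then
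\begin{equation*}
\|K_j^\psi\|_{L_{p'}(\T^d)}\leq C_\psi2^{\frac{jd}p},\ \ 1\leq p\leq\infty.
\end{equation*}
\end{lem}

\begin{proof}
Counting the nonzero terms gives $\|K_j^\psi\|_\infty\leq C_\psi2^{jd}$. By Fourier inversion, $\psi(\xi)=\int_{\R^d}h(u)e^{-i\xi\cdot u}\,du$ with $h\in L_1(\R^d)$. The image of the measure $h(u)\,du$ under the map $u\mapsto2^{-j}u\in\T^d$ has Fourier coefficients $\psi(2^{-j}n)$, so it has density $K_j^\psi$. Hence $\|K_j^\psi\|_1\leq\|h\|_1$. It remains to use $\|f\|_{p'}\leq\|f\|_1^{1/p'}\|f\|_\infty^{1/p}$.
\end{proof}

\begin{thm}[Sobolev--Besov embedding]\label{thm:Besov}
Let $k\geq1$ be an integer and $1\leq p\leq\infty$. Every $x\in W_p^k(\T_\theta^d)$ satisfies
\begin{equation*}
\|x\|_{B_{\infty,\infty}^{k-d/p}}
\leq C\Bigl(\|x\|_p+\sum_{\ell=1}^d\|\partial_\ell^kx\|_p\Bigr),
\end{equation*}
where $C$ depends only on $d$, $k$ and the fixed cutoff $\varphi$.
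\end{thm}

\begin{proof}
Since $\varphi$ vanishes near the origin, the functions
\begin{equation*}
\psi_\ell(\xi)=\frac{(-i\xi_\ell)^k\varphi(\xi)}{\xi_1^{2k}+\cdots+\xi_d^{2k}},
\ \ 1\leq\ell\leq d,
\end{equation*}
belong to $C_c^\infty(\R^d)$. They satisfy $\varphi(\xi)=\sum_\ell\psi_\ell(\xi)(i\xi_\ell)^k$. Taking $\xi=2^{-j}n$ and comparing Fourier coefficients, we get
\begin{equation*}
\widetilde\varphi_j\ast x=2^{-jk}\sum_{\ell=1}^dK_j^{\psi_\ell}\star_{0,\theta}\partial_\ell^kx.
\end{equation*}
By \eqref{eq:semi} and Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:block}
\|\widetilde\varphi_j\ast x\|_\infty
\leq C2^{-j(k-\frac dp)}\sum_{\ell=1}^d\|\partial_\ell^kx\|_p.
\end{equation}
Together with $|\widehat x(0)|\leq\|x\|_p$, this bounds the norm \eqref{eq:Besov-norm}.
\end{proof}

\begin{remark}
The case $p=1$, which was left open for odd $k$ in \cite[Remark~6.8]{XiongXuYin}, needs no convolution at all. The block $\widetilde\varphi_j\ast x$ has at most $4^d2^{jd}$ nonzero terms. For each of them some coordinate satisfies $|n_\ell|\geq2^{j-1}d^{-1/2}$, and $|n_\ell|^k|\widehat x(n)|\leq\|\partial_\ell^kx\|_1$. Since the $e_n^\theta$ are unitary, the triangle inequality gives \eqref{eq:block} for $p=1$.
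\end{remark}

\begin{thm}[Critical Sobolev embedding]\label{thm:critical}
Put $c=2\pi/(1-e^{-2\pi})$. Every $x\in W_1^d(\T_\theta^d)$ belongs to $L_\infty(\T_\theta^d)$, and
\begin{equation*}
\|x\|_\infty\leq c^d\,\|(1+\partial_1)\cdots(1+\partial_d)x\|_1\leq c^d\,\|x\|_{W_1^d}.
\end{equation*}
\end{thm}

\begin{proof}
The element $y=(1+\partial_1)\cdots(1+\partial_d)x=\sum_{\alpha\in\{0,1\}^d}\partial^\alpha x$ satisfies $\|y\|_1\leq\|x\|_{W_1^d}$. Define $g(t)=c^de^{-(t_1+\cdots+t_d)}$ for $t\in[0,2\pi)^d$. Then $\|g\|_\infty=c^d$ and
\begin{equation*}
\widehat g(n)=\prod_{\ell=1}^d\frac c{2\pi}\int\limits_0^{2\pi}e^{-(1+in_\ell)t}\,dt
=\prod_{\ell=1}^d\frac1{1+in_\ell}.
\end{equation*}
Thus $\widehat g(n)\widehat y(n)=\widehat x(n)$ for all $n$, that is, $x=g\star_{0,\theta}y$. Now apply \eqref{eq:semi} with $p=1$.
\end{proof}

\end{document}
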